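# Entropic Projections and Sharp Distribution-Free Large Deviation Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value $J(x)$ of an entropy minimization problem bounds from above the large deviation probabilities of a sum of independent random vectors. We prove a converse that holds for all laws, all sample sizes $n$ and all dimensions $d$. The probability that the sum can be brought to $x$ by moving at most $d$ summands, within the convex hulls of their ranges, is at least $30^{-d}(1+2n/d)^{-d/2}e^{-J(x)}$. This is optimal up to the constant $30$. For Hilbert-valued constraints, the prefactor becomes a Gaussian determinant. For iid real variables with arbitrary tails, we show that conditioning on the $m$ largest ones makes the Chernoff bound exact up to the sharp exponent $1+1/m$ and a logarithmic factor. Gibbs conditioning principles with universal constants follow.

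## 1. Introduction

An entropy minimization problem makes two predictions about a sum of independent random vectors: the probability that it falls in a convex set, and the law of the summands when it does. We study how accurate these predictions are at a finite sample size, without regularity assumptions on the laws.

### Entropic projections and dominating points

Let $Z_1,\dots,Z_n$ be independent, with laws $R_1,\dots,R_n$ on a measurable space $\mathcal Z$. Let $\theta_i:\mathcal Z\to\mathcal X$ be measurable, where $\mathcal X$ is $\mathbb R^d$ or a separable Hilbert space. Put $X_i=\theta_i(Z_i)$ and $S=\sum_iX_i$. We also regard $S$ as a function on $\mathcal Z^n$.

An $n$-tuple $Q=(Q_1,\dots,Q_n)$ of probability measures and its product measure are denoted by the same letter. When the integrals exist, write $TQ=\sum_i\int\theta_i\,dQ_i$. With $I(\cdot|\cdot)$ the relative entropy, define
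$$J(x)=\inf\{I(Q|R);\ TQ=x\},\qquad J(C)=\inf_{x\in C}J(x).\tag{1.1}$$
A minimizer $Q$ under the constraint $TQ\in C$ is an *entropic projection*, and $TQ$ is then a *dominating point* of $C$. In $\mathbb R^d$, the function $J$ equals the Cramér transform of $S$, except possibly on the relative boundary of its domain.

For integrable summands and a closed convex set $C$,
$$\mathbb P(S\in C)\le e^{-J(C)}.\tag{1.2}$$
The argument is Csiszár's [Csi84]. The conditional law $\mu=R(\cdot\mid S\in C)$ has $I(\mu|R)=-\log\mathbb P(S\in C)$, and its marginals $Q$ satisfy $TQ\in C$ and $I(Q|R)\le I(\mu|R)$.

Ney [Ney83] introduced dominating points to measure what (1.2) loses. For iid summands in $\mathbb R^d$ with a regular Laplace transform, and a suitable convex set with nonempty interior, he proved
$$\mathbb P(S\in nC)\ge c\,n^{-d/2}e^{-J(nC)}.\tag{1.3}$$
The constant $c$ depends on the law, the set and the dimension. Einmahl and Kuelbs [EK96] extended dominating points to Banach spaces. Léonard [Léo10] removed the topological restrictions from the existence theory, but the probabilistic conclusions there are asymptotic.

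Lower bounds that are uniform in the law are known in special cases. One is the method of types, for a finite alphabet. Another is Beck's theorem [Bec83], which gives probability at least $c_dn^{-d/2}$ for a random signed sum of unit vectors to have norm at most $\sqrt d$. See [HPS25] for recent developments.

### Conditional laws of large numbers

By [Csi84], a lower bound such as (1.3) controls the entropy of the conditional law of $k$ particles with respect to the entropic projection. Dembo and Zeitouni [DZ96] used this to let $k$ grow with $n$, and Dembo and Kuelbs [DK98] treated infinite-dimensional constraints. Under smoothness assumptions, Diaconis and Freedman [DF88] reached the optimal range $k=o(n)$.

A set with empty interior has to be replaced by a $\delta$-neighbourhood. In [Léo10], $\delta$ tends to zero after $n$ has tended to infinity. Cattiaux and Gozlan [CG07] allow $\delta$ of order $n^{-1/2}$, and of order $1/n$ on the real line, when a Lagrange multiplier exists.

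### Singular components

When the summands lack some exponential moments, the infimum (1.1) may not be attained. Léonard [Léo10] describes the defect by a singular component and interprets it as the contribution of a few very large particles. In that regime (1.2) can be far from the truth.

For arbitrary iid real variables, Hahn and Klass [HK97] combined one truncation with the Chernoff bound. They obtained a quantity $F$ such that $cF^2\le\mathbb P(S\ge t)\le2F$, and showed that both bounds can be reached. This determines the logarithm of the probability up to a factor $2$.

### Presentation of the results

The main result is Theorem 2.3. One consequence is the following. If each $\theta_i$ has a range of diameter at most $b$ for some norm on $\mathbb R^d$, then for every $x$,
$$\mathbb P(\|S-x\|\le db)\ \ge\ 30^{-d}\Big(1+\frac{2n}d\Big)^{-d/2}e^{-J(x)}.\tag{1.4}$$
For a Euclidean norm, $db$ can be replaced by $b\sqrt d$. The prefactor is optimal up to the constant $30$, and both radii are optimal up to a factor $2$.

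The summands may be degenerate and have different laws. No multiplier is needed, and $x$ may lie on the boundary of the domain of $J$. The loss is $e^{-o(n)}$ whenever $d=o(n)$.

Theorem 3.2 treats infinitely many constraints. Theorem 4.3 treats arbitrary tails on the line and replaces the exponent $2$ of Hahn and Klass by $1+1/m$. It therefore gives the logarithmic asymptotics of the tail of every iid sum, at every scale. Theorems 5.2, 5.4 and 5.5 are the corresponding conditional laws.

The proof of (1.4) uses neither a central limit theorem nor Fourier analysis. It applies a maximum principle to the value of an entropy minimization problem under marginal constraints, viewed as a function of the marginals.

The closest precedent is the recent proof [OAI26] of a conjecture of Anari, Oveis Gharan and Vinzant on perfect matchings, which relates maximum entropy at given marginals to the dimension of faces of a polytope. Lemma 2.9 serves the same purpose, and we claim no priority for that principle. Our argument is also a static relative of random-walk rounding [LM15] and of stochastic localization [Eld20]. The role of $d$ exceptional summands comes from the Shapley–Folkman lemma [Sta69].

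### Outline of the paper

Sections 2 and 3 deal with finitely and infinitely many constraints. Section 4 deals with unbounded summands. Section 5 contains the conditional laws. An approximation lemma is proved in the Appendix.

### Notation

$H$ is the Shannon entropy, so that $H(Q)=\sum_iH(Q_i)$. The set of probability measures with marginals $Q_1,\dots,Q_n$ is $\Pi(Q)$. For $f=(f_1,\dots,f_n)$, we put $\oplus f(z)=\sum_if_i(z_i)$. Hilbert norms on $\mathcal X$ are written $|\cdot|$. We often use the Gibbs inequality
$$\log\int e^u\,d\nu\ge\int u\,d\mu-I(\mu|\nu).\tag{1.5}$$

## 2. Finitely many constraints

In this section $\mathcal X=\mathbb R^d$, with $d\ge1$.

### 2.1. Statements of the results

**Definition 2.1.** A *cell* is a product $B=B_1\times\dots\times B_n$ of nonempty finite subsets of $\mathcal Z$ such that $\sum_i(|B_i|-1)\le d$. A set $A\subset\mathcal Z^n$ *rounds* the point $x\in\mathbb R^d$ if, for every cell $B$,
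$$x\in\operatorname{conv}S(B)\ \Longrightarrow\ x\in\operatorname{conv}S(B\cap A).$$

This condition does not involve the laws, and at most $d$ particles vary within a cell. Put
$$\kappa(n,d)=\frac d2\log\Big(1+\frac{2n}d\Big)+\frac{27}8\,d,\tag{2.2}$$
and note that $e^{27/8}<30$.

**Theorem 2.3 (Universal lower bound).** *If the measurable set $A$ rounds $x$, then*
$$R(A)\ge e^{-\kappa(n,d)-J(x)}.$$

**Corollary 2.4.** *For every $x\in\mathbb R^d$, each of the following events has probability at least $e^{-\kappa(n,d)-J(x)}$.*

*(a) There is a set $E$ of at most $d$ indices such that $x-\sum_{i\notin E}X_i$ lies in the closure of $\sum_{i\in E}\operatorname{conv}\theta_i(\mathcal Z)$.*

*(b) $\|S-x\|\le db$, where $\|\cdot\|$ is any norm for which each $\theta_i(\mathcal Z)$ has diameter at most $b$.*

*(c) $|S-x|\le b\sqrt d$, if that norm is Euclidean.*

*Proof.* We check that these events round $x$. Let $B$ be a cell such that $x\in\operatorname{conv}S(B)=\sum_i\operatorname{conv}\theta_i(B_i)$.

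• Proof of (a) and (b). Taking $E=\{i;\ |B_i|>1\}$ shows that $B$ is contained in the event (a). That event is contained in the event (b).

• Proof of (c). Among the probability measures on $B$ with $\int S\,d\mu=x$, choose one that minimizes $\int|S|^2d\mu$. Let $z,z'$ be in its support and put $v_i=\theta_i(z'_i)-\theta_i(z_i)$.

Move the same small mass from $z$ and $z'$ to the two configurations obtained by exchanging their $i$-th coordinates. The mean is preserved, so minimality gives $\langle v_i,S(z')-S(z)\rangle\le|v_i|^2$. Summing over $i$, we get
$$|S(z')-S(z)|^2\le\sum_i|v_i|^2\le db^2.$$
Averaging over $z'$ shows that $|S(z)-x|\le b\sqrt d$ on the support of $\mu$. ∎

Theorem 2.3 follows from the next result, which is proved in Section 2.4.

**Theorem 2.5 (Nearly independent couplings).** *Let $Q_1,\dots,Q_n$ be finitely supported, and suppose that $A$ rounds $TQ$. Then there exists $\mu\in\Pi(Q)$ such that $\mu(A)=1$ and $I(\mu|Q)\le\kappa(n,d)$.*

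*Proof of Theorem 2.3.* Take $Q$ with $TQ=x$ and $I(Q|R)<\infty$. Let $\ell_i=\log(dQ_i/dR_i)$ where this density is positive, and $\ell_i=0$ elsewhere. Then $\ell_i$ is $Q_i$-integrable.

Let $\hat Q$ be any finitely supported $n$-tuple such that $\int(\theta_i,\ell_i)\,d\hat Q_i=\int(\theta_i,\ell_i)\,dQ_i$ for all $i$. Theorem 2.5 provides a coupling $\mu\in\Pi(\hat Q)$, and (1.5) gives
$$\log\int_Ae^{-\oplus\ell}\,d\hat Q\ge-\int\oplus\ell\,d\mu-\kappa(n,d)=-I(Q|R)-\kappa(n,d).$$
By Lemma A.1, the same lower bound holds with $Q$ in place of $\hat Q$. Finally, $\int_Ae^{-\oplus\ell}dQ\le R(A)$, and we optimize over $Q$. ∎

### 2.2. Some examples

**Example 2.6 (Optimality).** Let the $X_i$ be uniform on $\{0,e_1,\dots,e_d\}$. Take $n=k(d+1)$ and $x=(k,\dots,k)$, so that $J(x)=0$. By Stirling's bounds, every value of $S$ has probability at most
$$n!\,k!^{-(d+1)}(d+1)^{-n}\le k^{-d/2}.$$
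Use the $\ell_1$ norm and $b=2$ in (b), and $b=\sqrt2$ in (c). Each event of Corollary 2.4 then implies $\|S-x\|_1\le2d$. This ball contains at most $2^d\binom{3d}d\le16^d$ lattice points. Since $1+2n/d\le5k$, each event has probability at most $36^d(1+2n/d)^{-d/2}$.

Next, let $X_i$ be uniform on $\{0,e_i\}$ for $i\le d$, let the other summands vanish, and take $x=(\frac12,\dots,\frac12)$. All $d$ indices are needed in (a). Moreover $b=1$, $\|S-x\|_1=d/2$ and $|S-x|=\sqrt d/2$.

**Example 2.7 (Exact constraints).** Suppose that $\theta_i$ takes its values in $\{0,a_i\}$, where the $a_i$ are the columns of a totally unimodular matrix, and that $x$ is an integer point. The associated polytopes have integer vertices, so $\{S=x\}$ rounds $x$. Theorem 2.3 then bounds $\mathbb P(S=x)$ itself. Bounds of this kind have been obtained from log-concavity properties of polynomials [Gur08, LMY26]. Theorem 2.3 needs no such structure.

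### 2.3. A preliminary lemma

Fix nonempty finite sets $\mathcal Z_1,\dots,\mathcal Z_n\subset\mathcal Z$ and a real function $V$ on their product. Let $\mathcal Q$ be the polytope of $n$-tuples $Q$ with $Q_i$ carried by $\mathcal Z_i$. Define
$$\Phi(Q)=\min_{\mu\in\Pi(Q)}\Big\{I(\mu|Q)+\int V\,d\mu\Big\}=H(Q)+F(Q),\tag{2.8}$$
where $F(Q)=\min_{\mu\in\Pi(Q)}\{\int V\,d\mu-H(\mu)\}$. The function $F$ is finite and convex on a polytope, hence upper semicontinuous [Roc70, Theorem 10.2]. So is $\Phi$.

Let $\mathcal H_Q$ be the Euclidean space of all $f=(f_i)$ with $f_i\in L^2(Q_i)$ and $\int f_i\,dQ_i=0$. Its norm is given by $\|f\|^2=\sum_i\int f_i^2dQ_i$, and its dimension is
$$N(Q)=\sum_i(|\operatorname{supp}Q_i|-1).$$
Put $Q^f=((1+f_i)Q_i)_i$. Then $Q^{tf}\in\mathcal Q$ for small $|t|$, and
$$TQ^f=TQ+Lf,\qquad\text{where } Lf=\sum_iL_if\ \text{ and }\ L_if=\int f_i\theta_i\,dQ_i.$$
For a function $u$ on $\mathcal Q$, write
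$$\partial_f^2u(Q)=\liminf_{t\to0}\frac{u(Q^{tf})+u(Q^{-tf})-2u(Q)}{t^2}.$$
This is the second derivative when $t\mapsto u(Q^{tf})$ is smooth. In particular, $\partial_f^2H(Q)=-\|f\|^2$.

**Lemma 2.9.** *For every orthonormal basis $(g_k)$ of $\mathcal H_Q$ and all vectors $f_k\in\mathcal H_Q$,*
$$\sum_k\partial^2_{f_k}\Phi(Q)\ge-\sum_k\|f_k-g_k\|^2.$$

*Proof.* Let $\mu$ be the minimizer in (2.8) and let $B=\prod_i\operatorname{supp}Q_i$. The feasible measure $Q$ is positive on $B$, and $p\log p$ has slope $-\infty$ at zero. Hence $\mu$ is positive on $B$. Lagrange multipliers give $\log\mu+V=\oplus\varphi$ on $B$ for some $\varphi=(\varphi_i)$. In particular, $F(Q)=\sum_i\int\varphi_i\,dQ_i$.

Let $f,g\in\mathcal H_Q$ and $\nu\in\Pi(Q^{tf})$. Then
$$\int V\,d\nu-H(\nu)=F(Q)+t\sum_i\int\varphi_if_i\,dQ_i+I(\nu|\mu).$$
We have $\int\oplus g\,d\nu=t\langle f,g\rangle$ and $\int\oplus g\,d\mu=0$. Thus (1.5) gives
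$$I(\nu|\mu)\ge t^2\langle f,g\rangle-\log\int e^{t\oplus g}d\mu=t^2\langle f,g\rangle-\frac{t^2}2\int(\oplus g)^2d\mu+O(t^3).$$
The right-hand side does not depend on $\nu$. It follows that
$$\partial_f^2\Phi(Q)\ge2\langle f,g\rangle-\int(\oplus g)^2d\mu-\|f\|^2.$$

The quadratic form $g\mapsto\int(\oplus g)^2d\mu$ equals $\|g\|^2$ when $g$ has a single nonzero component, because $\mu\in\Pi(Q)$. Some orthonormal basis consists of such vectors, so the trace of this form is $N(Q)$. Therefore $\sum_k\int(\oplus g_k)^2d\mu=\sum_k\|g_k\|^2$. Summing the last display over the pairs $(f_k,g_k)$ proves the lemma. ∎

### 2.4. Proof of Theorem 2.5

Denote the given $n$-tuple by $Q^o$, and put $x=TQ^o$. Take $\mathcal Z_i=\operatorname{supp}Q_i^o$ and $V=\eta\mathbf 1_{A^c}$, with $\eta>0$. Let $\mathcal P$ be the polytope $\{Q\in\mathcal Q;\ TQ=x\}$.

*Step 1: $F\le0$ on $\mathcal P$.* By convexity, it suffices to consider an extreme point $Q$ of $\mathcal P$. At such a point $L$ is injective on $\mathcal H_Q$. Hence $N(Q)\le d$, and $B=\prod_i\operatorname{supp}Q_i$ is a cell with $x\in\operatorname{conv}S(B)$.

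Since $A$ rounds $x$, some probability measure $\mu$ on $B\cap A$ satisfies $\int S\,d\mu=x$. Its marginals are $Q^f$ for some $f\in\mathcal H_Q$ with $Lf=0$. Thus $f=0$, $\mu\in\Pi(Q)$ and $F(Q)\le-H(\mu)\le0$.

*Step 2: a maximum principle.* Define
$$G(Q)=\sum_i\Big(1-\sum_aQ_i(a)^2\Big)\in[0,n],\qquad\omega(\alpha,\beta)=\max_{\mathcal P}\,(\Phi-\alpha G-\beta H).$$
We claim that for $\alpha,\beta\ge0$, every maximizer $Q$ satisfies
$$2\alpha G(Q)+\beta N(Q)\le d\,(1+\alpha+\beta).\tag{2.10}$$

We have $\partial_f^2G(Q)=-\chi(f)$, where $\chi(f)=2\sum_{i,a}Q_i(a)^2f_i(a)^2$. We need two facts about this quadratic form.

First, $|Q_i(a)f_i(a)|\le\frac12\int|f_i|\,dQ_i$, because $f_i$ is centered. Hence
$$\chi(f)\le\sum_i\Big(\int|f_i|\,dQ_i\Big)^2\le\|f\|^2.$$

Second, the linear form $f\mapsto f_i(a)$ is represented by $\mathbf 1_{\{a\}}/Q_i(a)-1$, whose squared norm is $1/Q_i(a)-1$. Hence $\chi$ has trace $2G(Q)$.

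Let $r\le d$ be the rank of $L$. Choose an orthonormal basis $(g_k)$ of $\mathcal H_Q$ whose first $N(Q)-r$ vectors span $\ker L$. Put $f_k=g_k$ for these indices and $f_k=0$ for the others. Then $Q^{\pm tf_k}\in\mathcal P$ for small $t$. Maximality and Lemma 2.9 give
$$0\ge\sum_k\partial^2_{f_k}(\Phi-\alpha G-\beta H)(Q)\ge-r+\alpha\,(2G(Q)-r)+\beta\,(N(Q)-r).$$
This proves (2.10).

*Step 3: integration in $\beta$.* The function $\omega$ is finite and convex. If $Q$ is a maximizer at $(\alpha,\beta)$, then $(-G(Q),-H(Q))$ is a subgradient of $\omega$ there. By Step 1, $\omega(1,1)=\max_{\mathcal P}(F-G)\le0$.

For every $w\ge0$ and every $Q$,
$$H(Q)\le wG(Q)+e^{-w}N(Q).\tag{2.11}$$
To see this, let $p_0$ be the largest mass of $Q_i$. Use $-p_0\log p_0\le1-p_0$ for this mass and $-p\log p\le(w-1)p+e^{-w}$ for the others. Then note that $1-p_0\le1-\sum_aQ_i(a)^2$.

Let $Q$ be a maximizer at $(1,\beta)$, with $0<\beta\le1$. Take $w=1-\log\beta$, so that $e^{-w}\le\beta w/2$. By (2.10) and (2.11),
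$$H(Q)\le\frac w2\big(2G(Q)+\beta N(Q)\big)\le\frac d2(2+\beta)(1-\log\beta).$$
Therefore
$$\omega(1,0)\le\omega(1,1)+\frac d2\int_0^1(2+\beta)(1-\log\beta)\,d\beta\le\frac{19}8\,d.$$

*Step 4: integration in $\alpha$.* By (2.10), a maximizer at $(\alpha,0)$ satisfies $G(Q)\le\frac d2(1+1/\alpha)$. Hence, for $0<\alpha\le1$,
$$\Phi(Q^o)\le\alpha n+\omega(\alpha,0)\le\alpha n+\frac d2\Big(1+\log\frac1\alpha\Big)+\frac{19}8\,d.$$
The choice $\alpha=d/(d+2n)$ gives $\Phi(Q^o)\le\kappa(n,d)$.

The minimizer $\mu_\eta\in\Pi(Q^o)$ thus satisfies $I(\mu_\eta|Q^o)+\eta\,\mu_\eta(A^c)\le\kappa(n,d)$. Any limit point of $\mu_\eta$ as $\eta\to\infty$ has the required properties. ∎

## 3. Infinitely many constraints

In this section $\mathcal X$ is a separable Hilbert space, and each $\theta_i(\mathcal Z)$ has diameter at most $b$, where $b>0$.

### 3.1. Statements of the results

Let $\Sigma_Q$ be the covariance operator of $S$ under the product measure $Q$. It has finite trace. Put
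$$D_s(\Sigma)=\tfrac12\log\det(1+\Sigma/s^2),\qquad d_s(\Sigma)=\operatorname{tr}\big[\Sigma(s^2+\Sigma)^{-1}\big].\tag{3.1}$$
The *effective dimension* $d_s(\Sigma)$ is at most $\dim\mathcal X$ and at most $2D_s(\Sigma)$. A centered Gaussian vector $Y$ with covariance $\Sigma$ satisfies $\log\mathbb Ee^{-|Y|^2/2s^2}=-D_s(\Sigma)$.

**Theorem 3.2.** *Let $Q$ be a product measure, $\Sigma=\Sigma_Q$ and $s\ge b$. Then*

*(a)* $\displaystyle\ \log\int e^{-|S-TQ|^2/2s^2}dQ\ge-D_s(\Sigma)-\frac{b^2}{2s^2}\,d_s(\Sigma)$;

*(b)* $\displaystyle\ \log\int e^{-|S-y|^2/2s^2}dQ\le-D_s(\Sigma)+\frac{b^2}{2s^2}\,d_s(\Sigma)$ *for every $y\in\mathcal X$.*

Write $\Lambda(\lambda)=\log\mathbb Ee^{\langle\lambda,S\rangle}$ and $R^\lambda=e^{\langle\lambda,S\rangle-\Lambda(\lambda)}R$. This is a product measure, and $TR^\lambda=\nabla\Lambda(\lambda)$.

**Corollary 3.3.** *Let $s\ge b$ and $\kappa=\log2+2\sup_\lambda D_s(\Sigma_{R^\lambda})$. For every $x\in\mathcal X$,*
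$$\mathbb P\big(|S-x|\le2s\sqrt{2\kappa}\big)\ge e^{-\kappa-J(x)}.$$

*Proof.* Assume $J(x)<\infty$ and put $r=s\sqrt{2\kappa}$. By (1.5), $\langle\lambda,x\rangle-\Lambda(\lambda)\le J(x)$ for all $\lambda$. So the continuous convex function $\Lambda(\lambda)-\langle\lambda,x\rangle+r|\lambda|$ is coercive and has a minimizer $\lambda$. The point $x'=TR^\lambda$ satisfies $|x-x'|\le r$ and $\langle\lambda,x-x'\rangle=r|\lambda|$.

On $\{|S-x'|\le r\}$, we thus have $|S-x|\le2r$ and $\langle\lambda,S\rangle\le\langle\lambda,x\rangle$. The latter gives $dR/dR^\lambda\ge e^{-J(x)}$ on this event. Finally, Theorem 3.2(a) yields
$$R^\lambda(|S-x'|\le r)\ge2e^{-\kappa}-e^{-r^2/2s^2}=e^{-\kappa}.\qquad∎$$

**Example 3.4 (Empirical distribution functions).** Let the $Z_i$ be iid on $[0,1]$, with any law, and let $\theta_i(z)=\mathbf 1_{[z,1]}\in L^2[0,1]$. Then $S/n$ is the empirical distribution function, and $b=1$.

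Each $\theta_i(z)$ lies within squared distance $1/k$ of the space of step functions on $k$ equal intervals. Under any law, the decreasing eigenvalues of its covariance therefore satisfy $\sum_{j>k}\sigma_j\le1/k$. Hence $\sigma_j=O(j^{-2})$ and $\kappa=O(1+\sqrt n/s)$. Taking $s=n^{1/6}$, we obtain an absolute constant $c$ such that, for all $x$,
$$\mathbb P(|S-x|\le cn^{1/3})\ge e^{-J(x)-cn^{1/3}}.$$
The usual change of measure, combined with Chebyshev's inequality, needs a radius of order $n^{1/2}$.

### 3.2. Proof of Theorem 3.2

By scaling, assume $s=1$ and $b\le1$. We may also assume that $\mathcal X$ is finite-dimensional. Indeed, along finite-rank orthogonal projections increasing to the identity, the integrals converge by dominated convergence and the covariances converge in trace norm.

• Proof of (a). By Lemma A.1, applied to $(\theta_i,\theta_i\otimes\theta_i)$, it suffices to treat finitely supported measures. We use the setting of Section 2.3 with $V=|S|^2/2$. Fix $c>1+b^2$ and put
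$$\Psi(Q)=\Phi(Q)-\tfrac12|TQ|^2=\min_{\mu\in\Pi(Q)}\Big\{I(\mu|Q)+\tfrac12\int|S-TQ|^2d\mu\Big\},$$
$$U(Q)=\tfrac12\log\det(1+c\Sigma_Q).$$
We shall prove that $\Psi\le U$. Statement (a) then follows from (1.5), on letting $c\downarrow1+b^2$ and using
$$\log(1+\sigma+b^2\sigma)\le\log(1+\sigma)+b^2\sigma/(1+\sigma).$$

Let $Q$ maximize $\Psi-U$ on $\mathcal Q$. Write $\Sigma=\Sigma_Q$, and let $\Sigma_i$ be the covariance of $\theta_i$ under $Q_i$. Then
$$LL_i^*=L_iL_i^*=\Sigma_i,\qquad LL^*=\Sigma,\qquad\Sigma_i\le b^2/4.$$
Put $M=(1+\Sigma)^{-1}$, $W=c(1+c\Sigma)^{-1}$ and $\Gamma=(1+L^*L)^{-1}=1-L^*ML$. Let $(g_k)$ be an orthonormal eigenbasis of $L^*L$, and let $f_k=\Gamma g_k$. Lemma 2.9 gives
$$\sum_k\partial^2_{f_k}\Psi(Q)\ge-\sum_k\big(\|f_k-g_k\|^2+|Lf_k|^2\big)=-\operatorname{tr}(\Sigma M).\tag{3.5}$$

The covariance $\Sigma_{Q^{tf}}$ is an affine function of $t$ minus $t^2\sum_iL_if\otimes L_if$. Since $\log\det$ is concave,
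$$-\partial_f^2U(Q)\ge\langle f,Kf\rangle,\qquad\text{where }K=\sum_iL_i^*WL_i\ge0.$$
As $\Gamma^2\ge2\Gamma-1=1-2L^*ML$, we obtain
$$-\sum_k\partial^2_{f_k}U(Q)\ge\operatorname{tr}(\Gamma^2K)\ge\operatorname{tr}(\Sigma W)-2\sum_i\operatorname{tr}(M\Sigma_iW\Sigma_i).\tag{3.6}$$
In an eigenbasis of $\Sigma$, the operators $M$ and $W$ are diagonal, and their entries satisfy $(m_j-m_l)(w_j-w_l)\ge0$. Hence
$$\operatorname{tr}(M\Sigma_iW\Sigma_i)=\sum_{j,l}m_jw_l(\Sigma_i)_{jl}^2\le\operatorname{tr}(MW\Sigma_i^2)\le\frac{b^2}4\operatorname{tr}(MW\Sigma_i).$$
Adding (3.5) and (3.6) and using the maximality of $Q$, we get
$$0\ge\operatorname{tr}\Big[\Sigma\Big(W-M-\frac{b^2}2MW\Big)\Big]=\Big(c-1-\frac{cb^2}2\Big)\operatorname{tr}\big[\Sigma(1+\Sigma)^{-1}(1+c\Sigma)^{-1}\big].$$
The first factor is positive, because $(1+b^2)(1-b^2/2)\ge1$. Hence $\Sigma=0$, and then $\Psi(Q)=U(Q)=0$. This proves $\Psi\le U$.

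• Proof of (b). We combine Esseen's Fourier bound [Ess68] with an integration by parts in the manner of Mermin [Mer67].

Let $\nu$ be half the sum over $i$ of the laws of $\theta_i(z)-\theta_i(z')$ under $Q_i\otimes Q_i$. It is carried by $\{|v|\le b\}$, and $\int v\otimes v\,d\nu=\Sigma$. Put $u(\xi)=\int(1-\cos\langle\xi,v\rangle)\,\nu(dv)$.

Let $\gamma$ be the standard Gaussian measure on $\mathcal X$, and let $\phi_i$ be the characteristic function of $\theta_i$ under $Q_i$. Since $|\phi_i|\le e^{-(1-|\phi_i|^2)/2}$,
$$\int e^{-|S-y|^2/2}dQ\le\int\prod_i|\phi_i|\,d\gamma\le\zeta(1),\qquad\text{where }\zeta(t)=\int e^{-tu}d\gamma.$$

Let $E_t$ denote the expectation under $e^{-tu}\gamma/\zeta(t)$. The potential $\Upsilon=|\xi|^2/2+tu$ of this measure has Hessian at most $1+t\Sigma$. Fix $v$ with $0<|v|\le b$, and put
$$w=(1+t\Sigma)^{-1}v,\qquad\tau=\langle v,w\rangle,\qquad a=E_t\cos\langle\xi,v\rangle.$$
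Integration by parts gives
$$\tau a=E_t[\sin\langle\xi,v\rangle\,\partial_w\Upsilon],\qquad E_t[(\partial_w\Upsilon)^2]=E_t[\partial_w\partial_w\Upsilon]\le\tau.$$
The Cauchy–Schwarz inequality yields $\tau^2a^2\le\tau(1-a^2)$, that is, $a^2\le1/(1+\tau)$. Thus
$$1-a\ge\tfrac12(1-a^2)\ge\tfrac12(\tau-\tau^2)\ge\tfrac12\big(\tau-b^2|w|^2\big).$$
Integrating with respect to $\nu$, we find
$$-(\log\zeta)'(t)=E_tu\ge\tfrac12\operatorname{tr}\big[\Sigma(1+t\Sigma)^{-1}\big]-\tfrac{b^2}2\operatorname{tr}\big[\Sigma(1+t\Sigma)^{-2}\big].$$
Integration over $t\in[0,1]$ gives (b). ∎

## 4. Unbounded summands

No integrability is assumed in this section.

### 4.1. Statements of the results

The lower bound of Section 2 applies to arbitrary summands once the large ones are held fixed. Fix a norm on $\mathbb R^d$ and $b>0$. Let $\mathcal G$ be the $\sigma$-field generated by the variables $X_i\mathbf 1_{\{\|X_i\|>b\}}$. Given $\mathcal G$, the summands are independent, and each is either constant or bounded by $b$. Let $J_{\mathcal G}$ be the function (1.1) for these conditional laws.

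**Proposition 4.1.** *For all independent random vectors in $\mathbb R^d$ and every nonempty closed convex set $C$,*
$$\mathbb P(S\in C)\le\mathbb Ee^{-J_{\mathcal G}(C)}\le e^{\kappa(n,d)}\,\mathbb P\big(\operatorname{dist}(S,C)\le2db\big).$$

*Proof.* For each set of indices of large summands, $J_{\mathcal G}(C)$ is a lower semicontinuous function of their sum, so it is measurable. Apply (1.2) and Corollary 2.4(b) conditionally on $\mathcal G$, and take expectations. ∎

For a half-line, the enlargement of the set can be avoided, and so can the power of $n$. Write iid real variables as $X_i=q(U_i)$, where $q$ is nonincreasing and the $U_i$ are independent and uniform on $(0,1)$. Let $U_{(1)}<\dots<U_{(n)}$ be their order statistics.

Let $\mathcal F_m$ be generated by $U_{(1)},\dots,U_{(m)}$ and their labels. It records the $m$ largest summands. Given $\mathcal F_m$, the other $U_i$ are independent and uniform on $(U_{(m)},1)$. For $t\in\mathbb R$, the conditional Chernoff bound for $\{S\ge t\}$ is
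$$\Xi_m=\inf_{\lambda\ge0}\ e^{\lambda\left(\sum_{j\le m}q(U_{(j)})-t\right)}\Big(\frac1{1-U_{(m)}}\int_{U_{(m)}}^1e^{\lambda q(u)}du\Big)^{n-m}\in[0,1].\tag{4.2}$$
Its expectation $B_m=\mathbb E\,\Xi_m$ is an $m$-dimensional integral.

**Theorem 4.3 (Arbitrary tails).** *For every law on $\mathbb R$, every $t$ and $1\le m\le n/2$,*
$$\frac{B_m^{1+1/m}}{350\,\big(3+\log(1/B_m)\big)}\le\mathbb P(S\ge t)\le B_m,$$
*where the left-hand side is zero if $B_m=0$.*

**Remarks 4.4.**

(1) It follows that $\log\mathbb P(S\ge t)\sim\log B_m$ whenever $m\to\infty$, however slowly, and the probability is positive and tends to zero. The law and $t$ may vary with $n$.

(2) The exponent $1+1/m$ is optimal. Let the $X_i$ be Bernoulli with parameter $\varepsilon\to0$, with $n$ fixed and $t=m+\tau$ for some $0<\tau<1$. Then $\mathbb P(S\ge t)$ is of order $\varepsilon^{m+1}$. On $\{U_{(m)}\le\varepsilon/2\}$ we have
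$$\Xi_m\ge\inf_{\lambda\ge0}e^{-\lambda\tau}\max(1,\varepsilon e^\lambda/2)\ge(\varepsilon/2)^\tau.$$
Hence $B_m\ge(\varepsilon/2)^{m+\tau}$, and $\tau$ can be taken arbitrarily small.

### 4.2. A preliminary lemma

The function $\psi(y)=y/(2+\log(1/y))$, with $\psi(0)=0$, is increasing and convex on $[0,1]$.

**Lemma 4.5.** *Let $Y_1,\dots,Y_N$ be iid real variables bounded above by $a$. Let $S_k=Y_1+\dots+Y_k$, $s\in\mathbb R$ and $\Xi=\inf_{\lambda\ge0}\mathbb Ee^{\lambda(S_N-s)}$. Then*
$$\mathbb P(S_{N-1}+a\ge s)\ge\psi(\Xi)/16.$$

*Proof.* Denote the left-hand side by $p'$, and put $p=\mathbb P(S_N\ge s)\le p'$. If $p=0$, then $\Xi=0$. If $p\ge1/2$, the bound is clear. So assume $0<p<1/2$.

Under the law tilted by $e^{\lambda S_N}$, the probability of $\{S_N\ge s\}$ is continuous in $\lambda$ and tends to $1$ as $\lambda\to\infty$. Choose $\lambda>0$ for which it equals $1/2$. Write $E_\lambda$ and $\operatorname{Var}_\lambda$ for the tilted expectation and variance, and put
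$$\phi=\mathbb Ee^{\lambda Y_1},\qquad\zeta=e^{-\lambda s}\phi^N\ge\Xi.$$
If $p\ge\zeta/8$ we are done, so assume $p<\zeta/8$.

Let $f=\min(1,e^{-\lambda(S_N-s)/2})$. On $\{S_N<s\}$ it equals $1$. Also $E_\lambda[f^2\mid S_N\ge s]=2p/\zeta<1/4$. The conditional means of $f$ on these two events differ by at least $1/2$, so $\operatorname{Var}_\lambda f\ge1/16$.

Put $\eta=\phi\,(E_\lambda e^{-\lambda Y_1/2})^2\in(0,1]$. The variance of $f$ given $Y_1,\dots,Y_{N-1}$ vanishes unless $S_{N-1}+a\ge s$. Since $\min(1,\cdot)$ is $1$-Lipschitz, this conditional variance is at most
$$e^{-\lambda(S_{N-1}-s)}\operatorname{Var}_\lambda(e^{-\lambda Y_N/2})=e^{-\lambda(S_{N-1}-s)}(1-\eta)/\phi.$$
The Efron–Stein inequality [ES81] now gives
$$\frac1{16}\le\operatorname{Var}_\lambda f\le N\,E_\lambda\operatorname{Var}_\lambda(f\mid Y_1,\dots,Y_{N-1})\le N(1-\eta)\,\frac{p'}\zeta.$$
Finally, $\eta^N=\zeta\,(E_\lambda e^{-\lambda(S_N-s)/2})^2\ge\zeta/4$. Therefore $N(1-\eta)\le\log(4/\zeta)\le2+\log(1/\Xi)$, and the lemma follows. ∎

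### 4.3. Proof of Theorem 4.3

The upper bound is Markov's inequality, applied conditionally on $\mathcal F_m$.

For the lower bound, put $p=\mathbb P(S\ge t)$, $N=n-m$ and $W=\max_{i\le m}U_i$. Let $p'(U_1,\dots,U_m)$ be the probability in Lemma 4.5 with $a=q(W)$, with $s=t-\sum_{i\le m}q(U_i)$, and with $Y_1$ the image under $q$ of a uniform variable on $(W,1)$. This is a symmetric function of its arguments.

Consider the event
$$\mathcal E=\{U_{m+1}<W\}\cap\{U_j>W\text{ for all }j\ge m+2\}.$$
It depends only on the ranks of the $U_i$, so it is independent of $S$. Its probability is $\frac m{m+1}\binom n{m+1}^{-1}=\frac mN\binom nm^{-1}$. On $\mathcal E$ we have $X_{m+1}\ge q(W)$. Conditioning on $U_1,\dots,U_m$, we get
$$p\,\frac mN\binom nm^{-1}\ge\mathbb E\big[W(1-W)^{N-1}p'(U_1,\dots,U_m)\big].$$

For every symmetric function $g\ge0$,
$$\mathbb E\,g(U_{(1)},\dots,U_{(m)})=\binom nm\mathbb E\big[(1-W)^Ng(U_1,\dots,U_m)\big].$$
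Together with Lemma 4.5 and $N\ge n/2$, this yields
$$p\ge\frac Nm\,\mathbb E\Big[\frac{U_{(m)}}{1-U_{(m)}}\,p'(U_{(1)},\dots,U_{(m)})\Big]\ge\frac1{16}\,\mathbb E[\xi\,\psi(\Xi_m)],\qquad\text{where }\xi=\frac{nU_{(m)}}{2m}.$$

A union bound gives $\mathbb P(\xi\le\varepsilon)\le\binom nm(2m\varepsilon/n)^m\le(2e\varepsilon)^m$. Take $\varepsilon=(B_m/2)^{1/m}/(2e)$. Since $\Xi_m\le1$, we have $\mathbb E[\Xi_m\mathbf 1_{\{\xi>\varepsilon\}}]\ge B_m/2$. By Jensen's inequality,
$$p\ge\frac\varepsilon{16}\,\psi(B_m/2)\ge\frac{B_m^{1+1/m}}{128\,e\,\big(3+\log(1/B_m)\big)}.$$
As $128e<350$, the proof is complete. ∎

## 5. Conditional laws of large numbers

From now on the $Z_i$ are iid with law $R_1$, and $\theta_i=\theta$. Put
$$J_1(x)=\inf\Big\{I(P|R_1);\ \int\theta\,dP=x\Big\}.$$
This function is convex, and $J(nx)\le nJ_1(x)$.

The $k$-particle marginal of an exchangeable law $\mu$ is written $\mu_k$. Relative entropy with respect to a product measure is superadditive, so for $k\le h\le n$,
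$$\lfloor h/k\rfloor\,I(\mu_k|P^{\otimes k})\le I(\mu_h|P^{\otimes h}).\tag{5.1}$$
In Sections 5.1 and 5.2, the range of $\theta$ has diameter at most $b$.

### 5.1. Conditioning on a convex set

Let $(\rho,\kappa)$ be such that $\mathbb P(\|S-x\|\le\rho)\ge e^{-\kappa-J(x)}$ for all $x$. We have proved that the following pairs qualify:

- $(db,\kappa(n,d))$, for any norm on $\mathbb R^d$;
- $(b\sqrt d,\kappa(n,d))$, for a Euclidean norm;
- the pair given by Corollary 3.3, in a Hilbert space.

Let $C$ be closed and convex, with $J_1(C)<\infty$. The set $\mathcal C=\{P;\ \int\theta\,dP\in C\}$ is convex and closed in variation. By [Csi75, Theorems 2.1 and 2.2], $R_1$ has an entropic projection $P_*$ on $\mathcal C$, and the Pythagorean inequality holds:
$$I(P|R_1)\ge I(P|P_*)+J_1(C),\qquad P\in\mathcal C.$$

**Theorem 5.2.** *Suppose that $C$ contains a closed ball with center $x_0$ and radius $\delta\ge\rho/n$, where $J_1(x_0)<\infty$. Put*
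$$\Delta=\kappa+\frac\rho\delta\big(J_1(x_0)-J_1(C)\big),$$
*and let $\mu$ be the law of $(Z_1,\dots,Z_n)$ given $S/n\in C$. Then, for $1\le k\le n$,*
$$e^{-\Delta}\le e^{nJ_1(C)}\,\mathbb P(S/n\in C)\le1\qquad\text{and}\qquad I(\mu_k|P_*^{\otimes k})\le\frac\Delta{\lfloor n/k\rfloor}.$$

*Proof.* Let $x_*=\int\theta\,dP_*$ be the dominating point. Put $\tau=\rho/(n\delta)$ and $y=(1-\tau)x_*+\tau x_0$. By convexity, $C$ contains the ball of radius $\rho/n$ around $y$, and
$$nJ_1(y)\le nJ_1(C)+\frac\rho\delta\big(J_1(x_0)-J_1(C)\big).$$
This gives the lower bound on the probability.

The rest is the argument of [Csi84]. Since $\mu_1\in\mathcal C$,
$$\begin{aligned}-\log\mathbb P(S/n\in C)&=I(\mu|\mu_1^{\otimes n})+nI(\mu_1|R_1)\\&\ge I(\mu|\mu_1^{\otimes n})+nI(\mu_1|P_*)+nJ_1(C)\\&=I(\mu|P_*^{\otimes n})+nJ_1(C).\end{aligned}$$
This proves the upper bound and shows that $I(\mu|P_*^{\otimes n})\le\Delta$. We conclude with (5.1). ∎

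**Remarks 5.3.**

(1) *Thin sets.* Let $C\subset\mathbb R^d$ be any closed convex set with $J_1(C)<\infty$, possibly a single point. Apply the theorem to its closed $\delta$-neighbourhood $C_\delta$, taking for $x_0$ the dominating point of $C$. If $P_\delta$ is the projection associated with $C_\delta$ and $\delta\ge db/n$, then
$$I(\mu_k|P_\delta^{\otimes k})\le\frac{2k}n\Big(\kappa(n,d)+\frac{db}\delta\big(J_1(C)-J_1(C_\delta)\big)\Big).$$
The law, the set and the dimension may all depend on $n$.

(2) Now fix these data and $k$, and let $db/n\le\delta_n\to0$. Since $J_1$ has compact level sets, $J_1(C_{\delta_n})\to J_1(C)$. The Pythagorean inequality gives $I(P_*|P_{\delta_n})\to0$. By Pinsker's inequality, $\mu_k\to P_*^{\otimes k}$ in variation. For bounded constraints, the order $1/n$ obtained on the line in [CG07] thus holds in every finite dimension, with or without a multiplier.

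(3) In Example 3.4, consider a fixed closed convex set with an interior point at which $J_1$ is finite. Then $\Delta=O(n^{1/3})$, so blocks of $k=o(n^{2/3})$ particles are asymptotically iid with law $P_*$.

### 5.2. Conditioning on a noisy observation

The logarithm in $\kappa(n,d)$ disappears when the constraint is imposed with a Gaussian tolerance. Let $\mathcal X$ be a Hilbert space, $x\in\mathcal X$ and $s\ge b$. Let $\mu$ be the probability measure proportional to $e^{-|S-nx|^2/2s^2}R$. In finite dimension, this is the law of the particles given that $S$, plus an independent Gaussian noise of covariance $s^2\,\mathrm{Id}$, equals $nx$.

**Theorem 5.4.** *The functional*
$$P\mapsto I(P|R_1)+\frac n{2s^2}\Big|\int\theta\,dP-x\Big|^2$$
*has a unique minimizer $P_*$. If $\Sigma$ is the covariance of $S$ under $P_*^{\otimes n}$, then for $1\le k\le n/2$,*
$$I(\mu_k|P_*^{\otimes k})\le\frac{6k}n\,d_s(\Sigma)\le\frac{6k}n\dim\mathcal X.$$

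In fixed dimension this is the range $k=o(n)$ of [DF88], with no smoothness, lattice or nondegeneracy assumption.

*Proof.* Let $\lambda$ minimize $\Lambda(\lambda)-n\langle\lambda,x\rangle+s^2|\lambda|^2/2$. Write $R^\lambda=P_*^{\otimes n}$ and $x'=TR^\lambda=nx-s^2\lambda$. After completing the square, the functional equals
$$I(P|P_*)+\frac n{2s^2}\Big|\int\theta\,dP-x'/n\Big|^2$$
plus a constant. So $P_*$ is its unique minimizer. In the same way, $\mu$ is proportional to $e^{-|S-x'|^2/2s^2}P_*^{\otimes n}$.

Let $h=\lfloor n/2\rfloor$. Apply Theorem 3.2(b) to the last $n-h$ particles, whose sum has covariance $(1-h/n)\Sigma$. Apply Theorem 3.2(a) to the normalizing constant. This gives
$$\log\frac{d\mu_h}{dP_*^{\otimes h}}\le D_s(\Sigma)-D_s(\Sigma/2)+d_s(\Sigma)\le\frac32\,d_s(\Sigma),$$
where we used $\log\frac{1+\sigma}{1+\sigma/2}\le\frac\sigma{1+\sigma}$. Since $\lfloor h/k\rfloor\ge n/(4k)$, the result follows from (5.1). ∎

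### 5.3. Conditioning in the presence of a singular component

We return to the setting of Theorem 4.3, with an arbitrary law on $\mathbb R$. Suppose that $\mathbb P(S\ge t)=e^{-L}>0$.

Let $\mu_{\mathcal F}$ be the law of the $n-m$ remaining summands, listed by label, given $\mathcal F_m$ and $S\ge t$. Given $\mathcal F_m$ alone, these summands are iid with some law $R_{\mathcal F}$, whose support is bounded above. Let $P_{\mathcal F}$ be the entropic projection of $R_{\mathcal F}$ on the laws with mean at least $\big(t-\sum_{j\le m}q(U_{(j)})\big)/(n-m)$.

**Theorem 5.5.** *For $1\le m\le n/2$, the projection $P_{\mathcal F}$ exists almost surely on $\{S\ge t\}$, and*
$$\mathbb E\Big[I\big(\mu_{\mathcal F}\,\big|\,P_{\mathcal F}^{\otimes(n-m)}\big)\ \Big|\ S\ge t\Big]\le\frac Lm+\log\big(350\,(3+L)\big).$$

*Proof.* We work on the event where $p_{\mathcal F}=\mathbb P(S\ge t\mid\mathcal F_m)$ is positive.

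If $\mathbb P(S>t\mid\mathcal F_m)>0$, the infimum (4.2) is attained at some $\lambda\ge0$, and $P_{\mathcal F}$ is the corresponding exponential tilt of $R_{\mathcal F}$. The density of $P_{\mathcal F}^{\otimes(n-m)}$ with respect to $R_{\mathcal F}^{\otimes(n-m)}$ is $e^{\lambda(S-t)}/\Xi_m$, which is at least $1/\Xi_m$ on $\{S\ge t\}$. Hence
$$I\big(\mu_{\mathcal F}\,\big|\,P_{\mathcal F}^{\otimes(n-m)}\big)\le\log(\Xi_m/p_{\mathcal F}).$$

Otherwise, the event $\{S\ge t\}$ forces every remaining summand to equal the essential supremum of $R_{\mathcal F}$. Then $P_{\mathcal F}$ is the point mass there, the entropy is zero, and the same inequality holds.

By Jensen's inequality, the conditional expectation is at most $\log(B_me^L)$. We conclude with Theorem 4.3 and $\log(1/B_m)\le L$. ∎

For instance, fix the law and take $t=nc$ with $\mathbb P(X_1\ge c)>0$. Then $L=O(n)$, and the choice $m=\lceil n/\log n\rceil$ makes the bound $O(\log n)$. This covers the critical constraints of [Léo10] on the line, where the original problem may have only a generalized projection. Once a vanishing proportion of the particles is set aside, all the others together are, on average, within entropy $O(\log n)$ of an iid sample from a true entropic projection.

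## Appendix A. Reduction to finite supports

**Lemma A.1.** *Let $Q$ be a product probability measure on $\mathcal Z^n$. For each $i$, let $\phi_i$ be a $Q_i$-integrable function with values in a finite-dimensional space. Let $h\ge0$ be measurable on $\mathcal Z^n$ and let $c\ge0$. Suppose that $\int h\,d\hat Q\ge c$ for every finitely supported product probability measure $\hat Q$ satisfying $\int\phi_i\,d\hat Q_i=\int\phi_i\,dQ_i$ for all $i$. Then $\int h\,dQ\ge c$.*

*Proof.* Draw an infinite iid sample from each $Q_i$, independently for different $i$. Let $\nu_i^M$ be the empirical measure of the first $M$ points of the $i$-th sample.

Fix $i$. Let $u_1,\dots,u_r$ be a basis of the subspace of $L^1(Q_i)$ spanned by $1$ and the coordinates of $\phi_i$. By the Hahn–Banach theorem, there are bounded functions $w_1,\dots,w_r$ such that $\int u_jw_l\,dQ_i=\delta_{jl}$.

Almost surely, the matrix $(\int u_jw_l\,d\nu_i^M)$ tends to the identity, and $\int u_j\,d\nu_i^M\to\int u_j\,dQ_i$. For large $M$, we can therefore find coefficients $a_l^M\to0$ such that
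$$\hat Q_i=\Big(1+\sum_la_l^Mw_l\Big)\nu_i^M$$
gives each $u_j$ the same integral as $Q_i$. The same then holds for $1$ and $\phi_i$, because the sample almost surely avoids the null set where the linear relations fail.

Let $\varepsilon>0$. For large $M$, every $\hat Q_i$ is a probability measure bounded by $(1+\varepsilon)\nu_i^M$. Hence, almost surely,
$$\liminf_{M\to\infty}\int h\,d(\nu_1^M\otimes\dots\otimes\nu_n^M)\ge(1+\varepsilon)^{-n}c.$$
Each of these integrals has expectation $\int h\,dQ$. Apply Fatou's lemma and let $\varepsilon\to0$. ∎
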